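\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cv}{\chi_{\rm vac}}

\begin{document}
\title{A sharp lower bound on the response of an electron system in a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the static Lindhard matrix of one dimensional Dirac electrons in any periodic potential, at any chemical potential and temperature, is bounded from below by the polarization of the free vacuum. The bound is optimal for every period and every integer filling. For light electrons in a sinusoidal potential we also find the Peierls peaks, and show that the highest one need not lie at the wavenumber of the potential.
\end{abstract}
\maketitle

\section{Introduction}

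The aim of this paper is to determine how weakly a relativistic electron system can respond to a static probe when it is placed in a periodic electric field of arbitrary strength. We work in QED$_2$, with the Dirac Hamiltonian
\begin{equation}
H=-i\sigma_3\partial_x+m\sigma_1+V(x),\qquad m>0 .
\end{equation}
The potential is real and bounded, has period $L=2\pi/\ell$, and includes the term $-\mu$. The main example is $V=a\cos\ell x-\mu$.

For a probe $W=\sum_n w_ne^{i(k+n\ell)x}$ of class $C^1$ the static response is
\begin{equation}
\chi_V[W]=\int_0^\ell\frac{dp}{2\pi}\sum_{j,j'}
\big|\langle\psi^\dagger_{j',p+k}W\psi_{j,p}\rangle\big|^2\,
\frac{f(\epsilon_{j,p})-f(\epsilon_{j',p+k})}{\epsilon_{j',p+k}-\epsilon_{j,p}} .
\label{def}
\end{equation}
Here $\langle\cdot\rangle$ is the spatial mean, the Bloch spinors have $\langle\psi^\dagger\psi\rangle=1$, and $f$ is the Fermi function at temperature $T$. All bands are summed, including the Dirac sea. The Lindhard function $\chi_V(k)$ is the value for $W=e^{ikx}$. Our main result is
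\begin{equation}
\chi_V[W]\ \ge\ \sum_n\cv(k+n\ell)\,|w_n|^2,\qquad
\cv(2m\sinh\alpha)=\frac1\pi\Big(1-\frac{2\alpha}{\sinh2\alpha}\Big),
\label{main}
\end{equation}
where $\cv$ is the response of the free vacuum. Thus Pauli blocking and the distortion of the sea can never make the system less polarizable than empty space.

Nagy and Sailer (2000) wrote the polarization in the sinusoidal potential as a band sum of the type (\ref{def}) and left it for numerical evaluation. They expected a maximum at $k=\ell$ when the Fermi surface is at the zone boundary. The ground state energy in this field was later studied numerically and at small amplitude (Nagy, Polonyi and Sailer 2004). Closed formulas for the response exist for constant $V$ (Thakur et al.\ 2017). For a general potential the only lower bound known to us is positivity (see Canc\`es and Lewin 2010 for non-relativistic crystals).

The proof uses two known ideas. The first is the duplication of variables (Ginibre 1970, Fr\"ohlich and Park 1978). Regev and Stephens-Davidowitz (2017) combined it with the Schwarz inequality to show that shifting a lattice Gaussian can only increase its covariance. Bhattacharya (2026, Appendix A) transferred their inequality to finite dimensional cosine interactions. The second idea is bosonization (Coleman 1975), proved on the plane at the free fermion point by Bauerschmidt and Webb (2024). We need it at finite temperature and in a background field, so we derive that version below, using the expansion of Brydges and Kennedy (1987).

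\section{Method}

We express (\ref{def}) through the second variation of a determinant, and identify this determinant with the partition function of a classical Coulomb gas. In this section $T>0$, and $\omega$ runs over the odd multiples of $\pi T$.

\emph{Summation over the bands.}
Let $G_\omega=(H-i\omega)^{-1}$ and $\Gamma_\omega(x,y)=\tr G_\omega(x,y)G_\omega(y,x)$. We claim that
\begin{equation}
\chi_V[W]=\Big\langle\int dy\,\bar W(x){\cal X}_V(x,y)W(y)\Big\rangle,\qquad
{\cal X}_V=\frac{\delta(x-y)}{\pi}-2T\sum_{\omega>0}\re\Gamma_\omega .
\label{kernel}
\end{equation}
The quotient in (\ref{def}) equals $-T\sum_\omega(\epsilon-i\omega)^{-1}(\epsilon'-i\omega)^{-1}$. Since $\Gamma_{-\omega}=\bar\Gamma_\omega$, the terms with $|\omega|<\Omega$ give the corresponding terms of (\ref{kernel}). We must show that the rest tends to $\langle|W|^2\rangle/\pi$ as $\Omega\to\infty$. We use three facts.

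(a) The integrated density of states is $N(\epsilon)=\epsilon/\pi+O(1)$, because $m\sigma_1+V$ is bounded.

(b) The squared matrix elements, weighted by $(\epsilon'-\epsilon)^2$ and summed over $j'$, give $\langle|W'|^2\psi^\dagger\psi\rangle=O(1)$.

(c) Without the weight they give $\langle|W|^2\psi^\dagger\psi\rangle=\langle|W|^2\rangle+O((1+|\epsilon|)^{-1})$. This follows by two partial integrations from $(\psi^\dagger\psi)'=4m\im\bar\psi_1\psi_2$ and $(\bar\psi_1\psi_2)'=-2i(\epsilon-V)\bar\psi_1\psi_2+im\psi^\dagger\psi$.

By (a) and (b), replacing $\epsilon'$ by $\epsilon$ in the rest costs at most a constant times $T\sum_{|\omega|>\Omega}|\omega|^{-1}\int dN/(\epsilon^2+\omega^2)=O(1/\Omega)$. We are left with $\gamma(\epsilon)=-T\sum_{|\omega|>\Omega}(\epsilon-i\omega)^{-2}$. It is the derivative of $T\sum_{|\omega|>\Omega}\epsilon/(\epsilon^2+\omega^2)$, so $\int\gamma\,d\epsilon=1$. Also $\gamma=O((\Omega+|\epsilon|)^{-1})$ and $\int|\gamma'|d\epsilon=O(1/\Omega)$. Now (c), (a) and a partial integration give the claim.

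\emph{The Green function.}
For $\omega>0$ put $h=\omega+iV$ and $\psi=(-iv,u)^T$. Then $H\psi=i\omega\psi$ reads
\begin{equation}
u'=hu+mv,\qquad v'=-hv+mu .
\label{uv}
\end{equation}
Let $\psi_\pm$ decay at $\pm\infty$. For $x>y$ we have $G(x,y)=i\psi_+(x)\psi_-(y)^T\sigma_1/\det(\psi_+,\psi_-)$, and for $x<y$ the labels in the numerator are exchanged. With $s_-=v_-/u_-$ and $s_+=-u_+/v_+$ we get, for $x>y$,
\begin{equation}
\Gamma_\omega(x,y)=-\frac{4(u_+v_+)(x)\,(u_-v_-)(y)}{(u_-v_+-u_+v_-)^2}
=\frac{4s_+(x)s_-(y)}{[1+s_+(x)s_-(x)]^2}\,e^{-2\int_y^x(h+ms_-)},
\label{Gamma}
\end{equation}
\begin{equation}
\mp s_\pm'=m-2hs_\pm-ms_\pm^2 .
\label{ric}
\end{equation}

We first keep the mass term only in $[-R,R]$, so that $s_\pm(\pm R)=0$. By (\ref{ric}), $\mp|s_\pm|'\le m(1-|s_\pm|^2)-2\omega|s_\pm|$ inside the unit disc. Hence $|s_\pm|\le r$, where $0<r<1$ solves $m(1-r^2)=2\omega r$. From $(|u|^2-|v|^2)'=2\omega(|u|^2+|v|^2)$ we find that the exponential in (\ref{Gamma}), which is $u_-(y)^2/u_-(x)^2$, has modulus at most $e^{-2\omega(x-y)}/(1-r^2)$. Therefore
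\begin{equation}
|\Gamma_\omega(x,y)|\le\frac{m^2}{\omega^2}\Big(1+\frac m\omega\Big)e^{-2\omega|x-y|}
\label{bound}
\end{equation}
for all $V$ and $R$. The same estimate, applied to the difference of two solutions of (\ref{ric}), shows that $s_\pm$ and $\Gamma_\omega$ converge to those of $H$ as $R\to\infty$.

\emph{The determinant.}
Keep $R$ finite and let $\theta(x)=2\int_0^xV$. Solve (\ref{uv}) with $(u,v)=(1,0)$ at $-R$, and put $D_\omega[\theta]=u(R)\exp(-\int_{-R}^Rh)$, which is non-zero. Iteration in $m$ gives
\begin{equation}
D_\omega[\theta]=\sum_nm^{2n}\int_{y_1<x_1<\dots<y_n<x_n}\prod_je^{-2\omega(x_j-y_j)-i\theta(x_j)+i\theta(y_j)}
=\det(1+m^2K_\omega).
\end{equation}
Here $K_\omega=e^{-i\theta}Ae^{i\theta}A^T$ acts on $L^2(-R,R)$, and $A(x,y)=1_{x>y}e^{-\omega(x-y)}$. The second equality is the Cauchy--Binet formula, since for ordered points $\det A(x_i,y_j)$ vanishes unless they interlace. We define
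\begin{equation}
Z[\theta]=\prod_{\omega>0}\frac{D_\omega[\theta]\,D_\omega[-\theta]}{D_\omega[0]^2}.
\label{Z}
\end{equation}
The Hilbert--Schmidt norm of $K_\omega$ is $O(\omega^{-3/2})$, and $\tr K_\omega[\theta]-\tr K_\omega[0]=O(\omega^{-2})$. So the product converges, and $Z$ is positive and analytic in $m$ on the whole real axis.

Variation of constants in (\ref{uv}) gives $\delta\ln D_\omega/\delta V=-2is_+s_-/(1+s_+s_-)$. Linearizing (\ref{ric}) then gives $\delta^2\ln D_\omega/\delta V(x)\delta V(y)=-\Gamma_\omega(x,y)$. For real bounded $W$ and $\vartheta=2\int_0^xW$ we thus have
\begin{equation}
\frac{d^2}{d\eta^2}\ln Z[\theta+\eta\vartheta]\Big|_{\eta=0}
=-2\sum_{\omega>0}\re\iint W\Gamma_\omega W ,
\label{hess}
\end{equation}
where (\ref{bound}) justifies the termwise differentiation.

\emph{The Coulomb gas.}
Let $X=(x,\tau)$ lie on the cylinder of circumference $1/T$, and let $\Lambda$ be its part $|x|\le R$. For $0<\varepsilon<1$ put
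\begin{equation}
g_t(X)=\frac1t\sum_{n\in\mathbb Z}e^{-[x^2+(\tau+n/T)^2]/t},\qquad
C_\varepsilon(X)=\int_\varepsilon^\infty dt\,[g_t(X)-1_{t>1}\,g_t(0)] .
\end{equation}
The neutral gas of charges $q_j=\pm1$ has the partition function
\begin{equation}
Z_\varepsilon[\theta]=\sum_n\frac{\zeta^n}{n!}\int_{\Lambda^n}\sum_qB(q)e^{iq\cdot\theta},\qquad
B(q)=1_{\sum q_j=0}\;e^{-\sum_{i<j}q_iq_jC_\varepsilon(X_i-X_j)},
\label{gas}
\end{equation}
with $q\cdot\theta=\sum q_j\theta(x_j)$. The series converges because $g_t$ is positive definite.

The limit $C_0$ is even, grows linearly, and solves $-\Delta C_0=4\pi\delta$. It therefore equals $-2\ln|\sinh\pi T(x+i\tau)|$ up to a constant. We can then fix $\zeta>0$, proportional to $m$, by
\begin{equation}
\zeta^2e^{C_0}=m^2|S|^2,\qquad
S(X)=\frac{T}{2\sinh\pi T(x+i\tau)}=T\sum_{\omega:\ \omega x>0}{\rm sgn}(\omega)\,e^{-\omega(x+i\tau)} .
\label{S}
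\end{equation}
In the rest of this section we prove that, for every $m$ and every real Lipschitz function $\theta$,
\begin{equation}
\lim_{\varepsilon\to0}Z_\varepsilon[\theta]/Z_\varepsilon[0]=Z[\theta].
\label{bos}
\end{equation}

\emph{Short distances.}
Below, $t\le1$ and $c$ denotes constants depending only on $T$. For a set $I$ of $n$ particles, let $U_t(I)$ be the connected part of $\exp[-\sum_{i<j}q_iq_j\int_\varepsilon^tg_{t'}(X_i-X_j)dt']$. It equals 1 for $n=1$. For $n\ge2$ it vanishes at $t=\varepsilon$ and obeys
\begin{equation}
\partial_tU_t(I)=-\sum_{i<j}q_iq_jg_t(X_i-X_j)\,U_t(I)-\frac12\sum_{I=J\sqcup J'}g_t(J,J')U_t(J)U_t(J'),
\end{equation}
where $g_t(J,J')=\sum_{i\in J,j\in J'}q_iq_jg_t(X_i-X_j)$.

Put $b(t)=\exp[-\int_t^1g_{t'}(0)dt']$, so that $t/c\le b\le t$ and $b'\ge1/c$. Positive definiteness gives $\sum_{i<j}q_iq_jg_t\ge-ng_t(0)/2$. Hence $|U_t|\le\hat U_t$, with the following majorant that does not depend on $\varepsilon$. For one particle it is 1, for two equal charges it is $\int_0^tg$, and for a neutral pair it is $\exp(\int_0^tg)-1$. For $n\ge3$ it is
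\begin{equation}
\hat U_t(I)=\frac12\int_0^tdt'\Big(\frac{b(t)}{b(t')}\Big)^{n/2}\sum_{I=J\sqcup J'}|g_{t'}(J,J')|\,\hat U_{t'}(J)\hat U_{t'}(J').
\label{maj}
\end{equation}

The majorant of a neutral pair is not integrable. But $\int_0^tg\le\ln_+(t/|X|^2)+c$, and splitting the integral at $|X|=\sqrt t$ gives
\begin{equation}
\int dX\,|X|\,\hat U_t(X)\le ct^{3/2}.
\label{dipole}
\end{equation}
We also have $\|g_t\|_1=\pi$, $\|\nabla g_t\|_1\le ct^{-1/2}$ and $\|\nabla\nabla g_t\|_1\le c/t$. If $J$ is a neutral pair, then $g_t(J,J')$ is a difference of translates, and its integral gains a factor $c|X_1-X_2|t^{-1/2}$. If both sets are neutral pairs, it gains this factor for each. By (\ref{dipole}), every pair in (\ref{maj}) therefore counts as if its integral were at most $cb$.

Let $\nu_1=1$ and $\nu_2=b$. For $n\ge3$ let $\nu_n$ be the integral of $\hat U$ over all positions but one, maximized over the charges. We have shown that
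\[
\nu_n(t)\le c\int_0^tdt'\Big(\frac{b(t)}{b(t')}\Big)^{n/2}\,\frac12\sum_{j=1}^{n-1}\binom nj\,j(n-j)\,\nu_j(t')\nu_{n-j}(t').
\]
We use the tree identity $\frac12\sum_j\binom nj j^{j-1}(n-j)^{n-j-1}=(n-1)n^{n-2}$ and the bound $\int_0^tb^{n/2-2}dt'\le c\,b^{n/2-1}/(n/2-1)$. Since $(n-1)/(n/2-1)\le4$ for $n\ge3$, induction gives, for a large enough $c_1(T)$,
\begin{equation}
\nu_n(t)\le n^{n-2}\,[c_1b(t)]^{n-1}.
\label{tree}
\end{equation}

\emph{Removal of the cutoff.}
Fix $\zeta_0$, and choose $t_0$ so small that $b_0=b(t_0)$ obeys $6c_1\zeta_0\sqrt{b_0}<1$. Let $\varphi$ be the smooth Gaussian field with $\mathbb E[\varphi(X)-\varphi(Y)]^2=2\int_{t_0}^\infty[g_t(0)-g_t(X-Y)]dt$, plus an independent constant uniform on $[0,2\pi]$. The neutrality constraint and the scales $t>t_0$ contribute the factor $b_0^{-n/2}\,\mathbb Ee^{iq\cdot\varphi}$ to $B$. Hence, for $\varepsilon<t_0$,
\begin{equation}
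Z_\varepsilon[\theta]=\mathbb E\exp\Big[\sum_{n\ge1}\frac{\zeta^nb_0^{-n/2}}{n!}\int_{\Lambda^n}\sum_qU_{t_0}\,e^{iq\cdot(\theta+\varphi)}\Big].
\label{mayer}
\end{equation}
Apart from the neutral pair term, the series converges by (\ref{tree}), uniformly in $\varepsilon$, in $\varphi$ and in complex $|\zeta|\le\zeta_0$.

In the neutral pair term we subtract 1 from the phase factor. This divides $Z_\varepsilon$ by a number that does not depend on $\theta$. By (\ref{dipole}) the subtracted term is bounded by a constant times $\sup_\Lambda|\nabla(\theta+\varphi)|$, which has Gaussian tails. By dominated convergence the renormalized partition function converges boundedly as $\varepsilon\to0$. Its limit is analytic for $|\zeta|<\zeta_0$. It is positive for real $\zeta$, because the symmetry $q\to-q$ makes the exponent real. Since $\zeta_0$ is arbitrary, both sides of (\ref{bos}) are analytic for all real $m$. It remains to compare the Taylor series of their logarithms.

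The coefficients of $\ln Z_\varepsilon$ are integrals of the connected part of $B$. This is $b_0^{-n/2}$ times a sum over partitions of $I$. Each term is $\prod_JU_{t_0}(J)$ times the joint cumulant of the variables $\exp[i\sum_{j\in J}q_j\varphi(X_j)]$. For $n\ge3$ a neutral pair occurs only together with other blocks. We may then subtract 1 from its variable without changing the cumulant, and gain a factor $|X_1-X_2|$. So (\ref{dipole}) and (\ref{tree}) allow us to set $\varepsilon=0$ under the integral. For $n=2$ the same holds once the $\theta=0$ term is subtracted, since $C_\varepsilon\le C_0$.

At $\varepsilon=0$, take $n$ positive charges at $X_i$ and $n$ negative ones at $Y_j$. Cauchy's determinant identity gives $\zeta^{2n}B=m^{2n}|\det S(X_i-Y_j)|^2$. The connected part consists of $n!(n-1)!$ single loops, each with the sign $(-1)^{n-1}$. The coefficient of $m^{2n}$ is therefore
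\[
\frac{(-1)^{n-1}}n\int_{\Lambda^{2n}}\prod_{j=1}^ne^{i\theta(x_j)-i\theta(y_j)}S(X_j-Y_j)\bar S(X_{j+1}-Y_j)
=\frac{(-1)^{n-1}}n\sum_{\omega>0}2\re\tr K_\omega^n ,
\]
where $X_{n+1}=X_1$ and the value at $\theta=0$ is subtracted on both sides. The integrals converge absolutely, for $n\ge2$ by Young's inequality. The equality follows from (\ref{S}), because the $\tau$ integrations make all frequencies equal. The right hand side is the coefficient of $m^{2n}$ in $\ln Z$. This proves (\ref{bos}).

\section{Results}

\emph{The lower bound.}
For all real Lipschitz functions $\theta$ and $\vartheta$ the fermion determinant (\ref{Z}) satisfies
\begin{equation}
Z[\theta+\vartheta]\,Z[\theta-\vartheta]\ \ge\ Z[\theta]^2\,Z[\vartheta]^2 .
\label{par}
\end{equation}
To see this, merge the two gases in $Z_\varepsilon[\theta]Z_\varepsilon[\vartheta]$ into one. Each particle then carries a pair of charges $(q_j,q_j')$ equal to $(\pm1,0)$ or $(0,\pm1)$. The variables $q^\pm_j=q_j\pm q_j'$ run independently over $\pm1$, and
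\[
q_iq_j+q_i'q_j'=\tfrac12(q_i^+q_j^++q_i^-q_j^-).
\]
Moreover $q$ and $q'$ are both neutral exactly when $q^+$ and $q^-$ are. Thus $B(q)B(q')=[B(q^+)B(q^-)]^{1/2}$, and
\begin{equation}
Z_\varepsilon[\theta]Z_\varepsilon[\vartheta]=\sum_n\frac{\zeta^n}{n!}\int_{\Lambda^n}F_{\theta+\vartheta}F_{\theta-\vartheta},\qquad
F_\xi=\sum_qB(q)^{1/2}\cos\frac{q\cdot\xi}2 .
\end{equation}
This is a scalar product, and the case $\vartheta=0$ shows that $\|F_\xi\|^2=Z_\varepsilon[\xi]Z_\varepsilon[0]$. The Schwarz inequality and (\ref{bos}) give (\ref{par}).

Now replace $\vartheta$ by $\eta\vartheta$ and take logarithms. Since $Z$ is even and $Z[0]=1$, the terms of order $\eta^2$ show that (\ref{hess}) is smallest at $\theta=0$. For $W$ of compact support, (\ref{bound}) lets us take $R\to\infty$. The kernels are real and symmetric and define bounded operators, so
\begin{equation}
{\cal X}_V\ \ge\ {\cal X}_0\qquad\mbox{on }L^2(\mathbb R).
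\label{op}
\end{equation}
This holds for every bounded $V$, periodic or not. Cutting a Bloch probe to a long interval and dividing by its length, we obtain $\chi_V[W]\ge\chi_0[W]$.

For $V=0$, Eq.~(\ref{Gamma}) gives $\Gamma_\omega=m^2\kappa^{-2}e^{-2\kappa|x-y|}$ with $\kappa^2=\omega^2+m^2$. Hence
\begin{equation}
\chi_0(k)=\frac1\pi-2T\sum_{\omega>0}\frac{4m^2}{\kappa(4\kappa^2+k^2)}
\ \ge\ \frac1\pi-\int_0^\infty\frac{d\omega}\pi\,\frac{4m^2}{\kappa(4\kappa^2+k^2)}=\cv(k).
\end{equation}
The inequality follows from Poisson summation. The Fourier transform of the summand is a convolution of $K_0(m|\tau|)$ with a decaying exponential, so it is positive and decreases with $|\tau|$. The corrections to the integral alternate in sign, and the first is negative. The integral is done by putting $\omega=m\sinh u$. This proves (\ref{main}) for all $T>0$, and so also in the limit $T\to0$.

One may also put $T=0$ directly in (\ref{def}). The thermal response is the average of this zero temperature sum over the chemical potential, with weight $-f'$. Hence (\ref{main}) holds for that sum wherever it is continuous in $\mu$, and in particular in every gap.

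\emph{Optimality.}
The substitution $u=e^{i\theta/2}\tilde u$, $v=e^{-i\theta/2}\tilde v$ leaves the first expression in (\ref{Gamma}) unchanged and turns (\ref{uv}) into
\begin{equation}
\tilde u'=\omega\tilde u+me^{-i\theta}\tilde v,\qquad
\tilde v'=-\omega\tilde v+me^{i\theta}\tilde u .
\label{rot}
\end{equation}
Given an integer $N_0$, let $V=-\pi N_0/d$ on an interval of length $d$ in each cell, and $V=0$ elsewhere. Then $e^{i\theta}=1$ outside these wells. As $d\to0$ the transfer matrices of (\ref{rot}) tend to the free ones, locally uniformly in $\omega\ge0$. The free ones are hyperbolic, also at $\omega=0$. So the Fermi level lies in a gap, and $\Gamma_\omega$ converges to the free kernel with uniform exponential decay. Large $\omega$ are controlled by (\ref{bound}).

At $T=0$ the two sides of (\ref{main}) therefore become equal in this limit. The density in a gap is $1/\pi$ times the winding rate of $v$ at $\omega=0$. Here $\tilde v$ does not wind, so the density is $-\langle V\rangle/\pi=N_0/L$. Thus (\ref{main}) cannot be improved even when the period and an integer number of electrons per cell are prescribed.

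\emph{Screening and non-linear response.}
In the random phase approximation the dielectric matrix is $1+{\cal V}^{1/2}\chi_V{\cal V}^{1/2}$, with ${\cal V}=e^2/(k+n\ell)^2$. Inversion reverses operator inequalities. So the macroscopic dielectric function, with all local field effects included, obeys
\begin{equation}
\epsilon_{\rm M}(k)\ \ge\ 1+\frac{e^2\cv(k)}{k^2},
\end{equation}
and the right hand side tends to $1+e^2/6\pi m^2$ as $k\to0$.

The density $\rho[V]$ has the derivative $-{\cal X}_V$, and $\cv$ increases with $|k|$. Integrating (\ref{main}) along the segment from $V$ to $V+W$, for real $W$ of period $L$ and any size, we get
\begin{equation}
\big\langle(\rho[V]-\rho[V+W])\,W\big\rangle\ \ge\ \cv(\ell)\,\big\langle(W-\langle W\rangle)^2\big\rangle .
\end{equation}
In the sinusoidal potential the first harmonic of the density therefore has modulus at least $|a|\cv(\ell)$, for all $a$ and $\mu$. Also, at fixed mean density, the density determines the potential up to a constant, with the global $L^2$ Lipschitz constant $1/\cv(\ell)$. No such $L^2$ estimate holds for Schr\"odinger electrons, whose response tends to zero at large $k$.

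\emph{Dynamical photons.}
The comparison with the vacuum also holds to all orders in $e$, if QED$_2$ is defined by its bosonized form (Coleman, Jackiw and Susskind 1975) with the mass term confined to $\Lambda$. The boson has the mass $M=e/\sqrt\pi$, and $V$ couples to it linearly. Completing the square gives the exponential of a fixed quadratic form in $V$, times the gas (\ref{gas}) with three changes. Neutrality is dropped, $C_\varepsilon=\int_\varepsilon^\infty e^{-M^2t/4}g_t\,dt$, and $\theta=\theta_0-2(M^2-\partial_x^2)^{-1}V'$, where $\theta_0$ is the vacuum angle.

The estimates leading to (\ref{tree}) hold equally for $e^{-M^2t/4}g_t$. In (\ref{mayer}) the field $\varphi$ becomes stationary, and $b_0$ is multiplied by a constant. So the limit $\varepsilon\to0$ exists, is positive, and is analytic in $\eta$ along $\theta+\eta\vartheta$. The proof of (\ref{par}) does not depend on the form of the pair potential. Hence the exact static charge susceptibility at any $V$ and $\theta_0$ dominates the one at $V=\theta_0=0$, for all $e$, $m$, $T>0$ and $R$. We do not study the limit $R\to\infty$ of the interacting theory.

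\emph{The Peierls peaks.}
Finally we return to (\ref{def}), with $T=0$ and $V=a\cos\ell x-\ell/2$. Put $z=2a/\ell$ and write $J_n$ for the Bessel function $J_n(z)$. Then $e^{i\theta}=\sum_nJ_{n+1}e^{in\ell x}$, an expansion familiar from graphene superlattices (Brey and Fertig 2009). We fix $\ell$ and $z$ with $J_1\ne0$, and show that as $m\to0$, uniformly in $k\neq0$,
\begin{equation}
\chi_V(k)=\frac1\pi+\frac{m^2}{\pi k^2}\Big\{\sum_nJ_{n+1}^2
\ln\frac{(n^2\ell^2+m^2)^2}{[(n\ell+k)^2+m^2][(n\ell-k)^2+m^2]}+O(1)\Big\}.
\label{peaks}
\end{equation}

For $0\le\omega\le4m$ the transfer matrix of (\ref{rot}) over one cell is $1+L(\omega\sigma_3+mJ_1\sigma_1)+O(m^2)$. Its eigenvectors are nearly orthogonal, and its Floquet exponents are $\pm(\omega^2+m^2J_1^2)^{1/2}+O(m^2)$. Hence $|G_\omega(x,y)|\le Ce^{-m|x-y|/C}$ with $C$ independent of $m$. The Fermi level is thus in a gap and the density is $\ell/2\pi$, so the Fermi surface is exactly at the zone boundary. Eq.~(\ref{kernel}) becomes
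\[
\chi_V(k)=\frac1\pi-\frac1\pi\re\int_0^\infty d\omega\,\Pi_\omega,\qquad
\Pi_\omega=\Tr(e^{-ikx}Ge^{ikx}G),
\]
where $\Tr$ is the trace per unit length.

Put $Q_\pm=\pm\sigma_3e^{\pm ikx}/k$ and $P_\pm=m[\sigma_1,Q_\pm]$. Then $[H,Q_\pm]=e^{\pm ikx}+P_\pm$, so $Ge^{\pm ikx}G=[Q_\pm,G]-GP_\pm G$. The kernel of $[Q_\pm,G]$ is continuous, because the jump $i\sigma_3$ of $G$ commutes with $Q_\pm$, and it is traceless on the diagonal. Using this identity twice, we find
\[
\Pi_\omega=\Tr(P_+GP_-G)-\Tr(P_+[Q_-,G]).
\]
For $\omega\le4m$ this is $O(m/k^2)$. For $\omega\ge4m$ we insert the Born series in $m$, which converges because the massless Green function is bounded by $e^{-\omega|x-y|}$. Odd orders have zero trace, and the orders above the second sum to $O(m^4/k^2\omega^3)$. Both errors integrate to $O(m^2/k^2)$.

The second order is read off from (\ref{Gamma}) and (\ref{ric}):
\[
\Gamma^{(2)}_\omega(x,y)=4m^2\int_x^\infty dx'\int_{-\infty}^ydy'\,e^{-2\omega(x'-y')-i\theta(x')+i\theta(y')} .
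\]
With $\lambda(p)=(2\omega+ip)^{-1}$ this gives
\[
\Pi^{(2)}_\omega=-\frac{4m^2}{k^2}\sum_nJ_{n+1}^2\,[\lambda(n\ell+k)+\lambda(n\ell-k)-2\lambda(n\ell)] .
\]
Integration over $\omega\ge4m$ yields (\ref{peaks}).

For $k=j\ell+\delta$, with an integer $j\ge1$ and $|\delta|\le\ell/2$, the braces in (\ref{peaks}) equal
\begin{equation}
h_j\ln\frac{\ell^2}{m^2}-(J_{j-1}^2+J_{j+1}^2)\ln\Big(1+\frac{\delta^2}{m^2}\Big)+O(1),\qquad
h_j=J_{j-1}^2+J_{j+1}^2-2J_1^2 .
\label{heights}
\end{equation}
The remainder depends on $j$, but is bounded from above uniformly in $j$. This lets us test the expectation of Nagy and Sailer.

Let $0<z\le1$. The bounds $J_0\ge3/4$, $7z/16\le J_1\le z/2$ and $|J_n|\le z^2/8$ for $n\ge2$ give $h_1>0$ and $\sup_{j\ge2}h_j<0$. For $j=1$, expression (\ref{heights}) is positive only when $|\delta|$ is at most of the order of a positive power of $m$. In that range the variation of the prefactor $k^{-2}$ is absorbed in the remainder. Hence for small $m$ the maximum of $\chi_V$ over $k\ge\ell/2$ lies at $k=\ell+O(m)$, as they expected.

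At larger amplitudes the expectation can fail. At the first maximum of $J_1$, $z\approx1.84$, we have $J_0=J_2=J_1/z$, and so
\[
h_1=-2J_1^2(1-z^{-2})<-J_1^2/4\le h_2/4 .
\]
For small $m$ this gives $\chi_V(\ell)<\chi_V(2\ell)$, although the Fermi surface is at the zone boundary and the gap is open.

\section*{References}
\noindent
Bauerschmidt, R. and Webb, C., The Coleman correspondence at the free fermion point, J. Eur. Math. Soc. {\bf 26} (2024), arXiv:2010.07096\\
Bhattacharya, D., The marginal sine-Gordon field theory, arXiv:2611.29024 (2026)\\
Brey, L. and Fertig, H. A., Phys. Rev. Lett. {\bf 103}, 046809 (2009)\\
Brydges, D. C. and Kennedy, T., J. Stat. Phys. {\bf 48}, 19 (1987)\\
Canc\`es, E. and Lewin, M., Arch. Ration. Mech. Anal. {\bf 197}, 139 (2010)\\
Coleman, S., Phys. Rev. D {\bf 11}, 2088 (1975)\\
Coleman, S., Jackiw, R. and Susskind, L., Ann. Phys. {\bf 93}, 267 (1975)\\
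Fr\"ohlich, J. and Park, Y. M., Commun. Math. Phys. {\bf 59}, 235 (1978)\\
Ginibre, J., Commun. Math. Phys. {\bf 16}, 310 (1970)\\
Nagy, S. and Sailer, K., Response of an electron system to a periodic potential, arXiv:hep-th/0012207 (2000)\\
Nagy, S., Polonyi, J. and Sailer, K., Periodic ground state for the charged massive Schwinger model, arXiv:hep-th/0405156 (2004)\\
Regev, O. and Stephens-Davidowitz, N., SIAM J. Discrete Math. {\bf 31}, 749 (2017)\\
Thakur, A., Sachdeva, R. and Agarwal, A., J. Phys.: Condens. Matter {\bf 29}, 105701 (2017), arXiv:1604.00806

\end{document}
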